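# A short elementary proof of the 5/9 theorem for almost-spanning tight cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooley and Mycroft proved that every 3-uniform hypergraph on $n$ vertices with minimum vertex degree at least $(5/9+o(1))\binom n2$ has a tight cycle covering $(1-o(1))n$ vertices. We give a short, deterministic proof from first principles. It consists of three counting lemmas and the choice of a longest cycle subject to a bound on one potential function. The number of vertices required is polynomial in the reciprocal of the error.

## 1. Introduction

A *3-graph* is a 3-uniform hypergraph, and $\delta(H)$ denotes the minimum vertex degree of a 3-graph $H$. A *tight path* is a sequence of distinct vertices in which every three consecutive vertices form an edge. A *tight cycle* is defined in the same way for a cyclic sequence of at least four vertices. Its *length* is its number of vertices.

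**Theorem.** *There is an absolute constant $K$ such that the following holds for all $0<\eta<1$. If $H$ is a 3-graph on $n\ge K\eta^{-21}$ vertices with $\delta(H)\ge(\frac59+\eta)\binom n2$, then $H$ contains a tight cycle of length at least $(1-\eta)n$.*

### Previous work

With "$n$ sufficiently large" in place of the explicit bound, this is the main theorem of Cooley and Mycroft [3]. The constant $5/9$ is best possible. There are three known routes to the result.

1. The proof in [3] finds a tightly connected perfect fractional matching, using the Erdős–Gallai theorem and Farkas' lemma. It converts this matching into a cycle using the Regular Slice Lemma and the Cycle Embedding Lemma of Allen, Böttcher, Cooley and Mycroft [1]. These rest on strong hypergraph regularity.

2. Reiher, Rödl, Ruciński, Schacht and Szemerédi [7] proved the stronger result that the same degree condition forces a tight Hamilton cycle. Even without absorption, their construction of an almost-spanning cycle needs robust subgraphs of the links, a lemma counting connecting paths, a random reservoir and a separate long-path argument. Polcyn, Reiher, Rödl and Schülke [6] extended this approach to higher uniformities.

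3. Lang and Sanhueza-Matamala [4, 5] proved general embedding theorems from which the Hamilton cycle result follows by a short structural argument. Most of the work lies in those embedding theorems. The one in [4] uses hypergraph regularity and absorption. The one in [5] uses covers by blow-ups and an allocation argument.

### What is new

The contribution is a short proof that quotes no external result beyond elementary inequalities. It needs no regularity lemma, blow-ups, matching theorem, linear programming duality, reservoir or probabilistic estimate. It also gives the bound $n\ge K\eta^{-21}$. I have not seen a polynomial bound stated before, and have not optimised the exponent. The Hamilton cycle theorem of [7] is neither used nor reproved.

We enlarge a cycle by a bounded number of vertices at a time, while keeping the degree condition on the set $U$ of uncovered vertices. A potential function measures how well that condition holds. To first order, the cost of removing vertices from $U$ is given by a weight function on $U$. Lemma 3 finds, for any weight function, a path whose weight is at most slightly above average. Lemma 2, which rests on Lemma 1, splices this path into the cycle.

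### Borrowed ideas

Lemma 1 is a signed version of the observation in [3] that the largest components of two graphs of density above $5/9$ share an edge. The idea of examining the link of a vertex of extreme weight also appears in [3]. Our open pairs play the role of the connectable pairs of [7], and pairs of codegree at least $n/3$ are also used in [6]. The pruning step in Lemma 3 is folklore. The potential is an instance of the multiplicative weights method; see [2, 8].

## 2. Notation

Fix a 3-graph $H$ with vertex set $V$, and write $xyz\in H$ if $\{x,y,z\}$ is an edge. For $U\subseteq V$ and $v,x\in V$, put

$$d_U(v,x)=|\{y\in U: vxy\in H\}|,\qquad d_U(v)=\sum_{x\in U}d_U(v,x).$$

Thus $d_U(v)$ counts the *ordered* pairs in $U$ that form an edge with $v$. For $T\subseteq U$ we have

$$d_{U\setminus T}(v)\ \ge\ d_U(v)-2\sum_{x\in T}d_U(v,x). \tag{1}$$

Call $U$ **$\varepsilon$-dense** if $d_U(v)\ge(\frac59+\varepsilon)|U|^2$ for every $v\in V$.

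For $t>0$, an ordered pair $(a,b)\in V^2$ is **$t$-open in $U$** if there are at least $t$ vertices $x\in U$ with

$$abx\in H\qquad\text{and}\qquad d_U(b,x)\ge |U|/3+t.$$

We call these vertices $x$ its *witnesses*. Directly from the definition,

$$\text{a pair that is $(t+s)$-open in $U$ is $t$-open in $U\setminus T$ whenever $|T|\le s$.} \tag{2}$$

The **ends** of a sequence $v_1\dots v_r$ are the outward-pointing pairs $(v_2,v_1)$ and $(v_{r-1},v_r)$.

A **weighting** of $U$ is a function $w:U\to[0,1]$ with sum $1$. For a set or path $S$, we write $w(S)$ for the total weight of its vertices.

## 3. Connecting open pairs

We will give an ordered pair the sign $+1$ if it can be reached from a given starting pair in a suitable way, and $-1$ otherwise. The first lemma concerns arbitrary assignments of signs.

**Lemma 1.** *Let $|U|=m$ and $f:U^2\to\{+1,-1\}$. For $u\in U$, let $G_u$ be the set of $(x,y)\in U^2$ with*

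$$f(u,x)=f(x,y)=f(y,u)\quad\text{and}\quad f(u,y)=f(y,x)=f(x,u).$$

*Call $u$ good if $|G_u|>\frac59m^2$. Then there is a sign $\sigma$ such that, for every good $u$, more than $2m/3$ vertices $x$ satisfy $f(u,x)=f(x,u)=\sigma$.*

**Proof.** Fix a good $u$, and give each $x\in U$ the type $(f(u,x),f(x,u))$. If $(x,y)\in G_u$, then the type of $y$ is the reverse of the type of $x$. Let $\alpha\ge\beta$ be the proportions of vertices of the types $(+1,+1)$ and $(-1,-1)$, in some order, and let $\gamma=1-\alpha-\beta$. Then

$$\tfrac59<\alpha^2+\beta^2+\tfrac12\gamma^2 .$$

If $\alpha\le\frac12$, the right side is at most $\frac12(\alpha+\beta+\gamma)=\frac12$. So $\alpha>\frac12$, and then $\frac59<\alpha^2+(1-\alpha)^2$ gives $\alpha>\frac23$. Hence the conclusion holds for $u$ with some sign $\sigma_u$.

Suppose that $\sigma_u\ne\sigma_v$ for two good vertices $u$ and $v$. Put

$$g(x)=\frac{f(u,x)+f(v,x)}2,\qquad h(y)=\frac{f(y,u)+f(y,v)}2 .$$

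Both functions take values in $\{-1,0,1\}$, and take each nonzero value fewer than $m/3$ times. So $|\sum_x g(x)|<m/3$ and $|\sum_y h(y)|<m/3$. For all $x,y\in U$ we have

$$\mathbf 1_{G_u}(x,y)+\mathbf 1_{G_v}(x,y)\le 1+g(x)h(y).$$

Indeed, if $(x,y)$ lies in both sets, then $g(x)=h(y)=f(x,y)$, so the right side is $2$. If the right side is $0$, then $f(u,x)=f(v,x)\neq f(y,u)=f(y,v)$, so $(x,y)$ lies in neither set.

Summing over $x$ and $y$ gives $\frac{10}9m^2<m^2+\frac19m^2$, a contradiction. ∎

**Lemma 2.** *Let $\varepsilon,t>0$, let $U$ be an $\varepsilon$-dense set of size $m$, and let $\ell$ be an integer with $12m/(\varepsilon t)<\ell\le\sqrt m$. Suppose that $a,b,a',b'$ are distinct vertices outside $U$, and that $(a,b)$ and $(a',b')$ are $t$-open in $U$. Then there is a sequence $P$ of at most $\ell+1$ vertices of $U$ such that $abPb'a'$ is a tight path.*

**Proof.** Let $R_0=\{(x,y)\in U^2: abx,\,bxy\in H\}$. Obtain $R_{j+1}$ from $R_j$ by adding every $(y,z)\in U^2$ for which more than $\ell$ vertices $x$ satisfy $(x,y)\in R_j$ and $xyz\in H$. By the pigeonhole principle, there is an $i$ with $0\le i<\ell$ and $|R_{i+1}\setminus R_i|\le m^2/\ell$. Put $R=R_i$.

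*Every pair in $R$ is the last pair of a tight path $abP$, where $P$ consists of at most $\ell+1$ vertices of $U$.* To see this, build $P$ backwards from the given pair. If its current first pair lies in $R_j\setminus R_{j-1}$ with $j\geq1$, prepend a new vertex that extends the tight path and puts the first pair in $R_{j-1}$. We reach $R_0$ within $i$ steps. Each step is possible because there are more than $\ell$ candidates, and at most $i+1\le\ell$ vertices have been used. Finally prepend $ab$.

Call $(x,y,z)\in U^3$ a *leak* if $xyz\in H$, $(x,y)\in R$ and $(y,z)\notin R$. At most $m^3/\ell$ leaks have $(y,z)\in R_{i+1}$. By the definition of $R_{i+1}$, at most $\ell m^2\le m^3/\ell$ leaks have $(y,z)\notin R_{i+1}$.

Let $f=+1$ on $R$ and $f=-1$ on $U^2\setminus R$, and use the notation of Lemma 1. Suppose that $(u,x,y)\in U^3$ satisfies $uxy\in H$ but $(x,y)\notin G_u$. Then $f$ changes from $+1$ to $-1$ somewhere along one of the two cyclic orientations of this edge, so some ordering of the edge is a leak. The number of such triples $(u,x,y)$ is therefore at most

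$$6\cdot 2m^3/\ell<t\cdot\varepsilon m^2.$$

As $U$ is $\varepsilon$-dense, each $u$ that is not good is the first entry of at least $\varepsilon m^2$ of these triples. So fewer than $t$ vertices are not good.

We may therefore choose a good witness $u$ of $(a,b)$ and a good witness $v$ of $(a',b')$. Every $y\in U$ with $buy\in H$ has $(u,y)\in R_0$, and there are at least $m/3$ such $y$. Hence the sign in Lemma 1 is $+1$. It follows that $(y,v)\in R$ for more than $2m/3$ vertices $y$. Since $d_U(b',v)\ge m/3$, one of these also satisfies $yvb'\in H$. Take a path $abP$ ending in $yv$ as above, and append $b'a'$. ∎

## 4. A light path

**Lemma 3.** *Let $0<\varepsilon\le1$, let $U$ be an $\varepsilon$-dense set of size $m$, and let $w$ be a weighting of $U$. Put $D=\varepsilon^2m/50$, and let $k$ be a positive integer with $3k\le D$. Then $U$ contains a tight path $Q=x_1y_1z_1\dots x_ky_kz_k$ such that*

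$$w(Q)\le(1+\varepsilon)\frac{3k}m$$

*and all the pairs $(y_j,x_j)$ and $(y_j,z_j)$ are $D$-open in $U$.*

**Proof.** Call a triple *light* if its weight is at most $3(1+\varepsilon)/m$. Let

$$J=\{(x,y,z)\in U^3:\ xyz\text{ is a light edge of }H\text{ and }d_U(x,z)\ge m/3+D\}.$$

We show that $J$ is large, and then find $Q$ greedily.

*Locating light triples.* List $U$ as $v_1,\dots,v_m$ in order of nondecreasing weight, and put $s=\lceil m/3\rceil$. The triples $\{v_i,v_{s+i},v_{m+1-i}\}$ with $\varepsilon m/8\le i\le m/3$ are pairwise disjoint. Since $D\ge3$ gives $\varepsilon m\ge150$, their number is at least

$$\frac m3-\frac{\varepsilon m}8-1\ \ge\ \Big(1-\frac\varepsilon2\Big)\frac m3\ \ge\ \frac m{3(1+\varepsilon)}.$$

So one of them is light. Fix its index $i$. Let $A_1\subseteq A_2\subseteq A_3$ consist of the first $i$, the first $s+i$ and the first $m-i$ vertices of the list. Every triple formed by choosing one vertex from each of $A_1,A_2,A_3$ is light.

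*Counting $J$.* Define

$$\theta(z)=\begin{cases} m/3 & \text{if } z\in A_2,\\ 2m/3-i & \text{if } z\in A_3\setminus A_2,\\ m & \text{if } z\in U\setminus A_3.\end{cases}$$

Since $|A_2|\ge m/3+i$ and $i\le m/3$,

$$\sum_{z\in U}\theta(z)\le\Big(\frac m3+i\Big)\frac m3+\Big(\frac{2m}3-2i\Big)\Big(\frac{2m}3-i\Big)+im=\frac59m^2-2i\Big(\frac m3-i\Big)\le\frac59m^2 .$$

We claim that, for $x\in A_1$ and $z\in U$, at least $d_U(x,z)-\theta(z)-D$ vertices $y$ satisfy $(x,y,z)\in J$. We may assume that this quantity is positive. Then $z\in A_3$ and $d_U(x,z)\ge m/3+D$. Moreover, at most $\theta(z)$ choices of $y$ fail to give a light triple:

- If $z\in A_2$, every $y\in A_3$ gives a light triple, and $|U\setminus A_3|=i\le\theta(z)$.
- If $z\in A_3\setminus A_2$, every $y\in A_2$ gives a light triple, and $|U\setminus A_2|=m-s-i\le\theta(z)$.

This proves the claim. Summing over $z\in U$ and $x\in A_1$, we get

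$$|J|\ \ge\ \sum_{x\in A_1}\Big(d_U(x)-\frac59m^2-Dm\Big)\ \ge\ \frac{\varepsilon m}8\cdot\frac{\varepsilon m^2}2\ >\ 3m^2D .$$

*Finding the path.* A *line* is a subset of $U^3$ obtained by fixing two coordinates, so there are $3m^2$ lines. As long as some line contains at least one but fewer than $D$ of the remaining triples of $J$, delete those triples. Each line is emptied at most once, so a nonempty set $J'\subseteq J$ survives. Every line that meets $J'$ contains at least $D$ of its triples.

Start with any $(x_1,y_1,z_1)\in J'$. Replace its coordinates in cyclic order by unused vertices, always staying in $J'$:

$$(x_1,y_1,z_1)\to(x_2,y_1,z_1)\to(x_2,y_2,z_1)\to(x_2,y_2,z_2)\to\dots\to(x_k,y_k,z_k).$$

This is possible because $3k\le D$. The resulting sequence $Q$ is a tight path and a union of $k$ light triples. Varying the third coordinate of $(x_j,y_j,z_j)$ within $J'$ gives at least $D$ witnesses for $(y_j,x_j)$. Varying the first gives at least $D$ witnesses for $(y_j,z_j)$. ∎

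## 5. Proof of the Theorem

We may assume that $\eta\le4/9$, since otherwise no such $H$ exists. Put

$$\varepsilon=\eta^2/20,\qquad \ell=\lceil13\varepsilon^{-5}\rceil,\qquad k=\lceil\ell/\varepsilon\rceil,\qquad t=\varepsilon^4n,\qquad p=\lceil\varepsilon^{-1}\ln n\rceil .$$

Then $\ell=O(\eta^{-10})$ and $k=O(\eta^{-12})$. So if $K$ is a large enough absolute constant and $n\ge K\eta^{-21}$, every $m\ge\eta n$ satisfies

$$7k\le t,\qquad 3t\le\varepsilon^2m/50,\qquad \ell^2\le m-t,\qquad 56pk\le\varepsilon m . \tag{3}$$

For $U\subseteq V$, define the potential

$$\Psi(U)=\sum_{v\in V}\psi_v(U),\qquad\text{where}\qquad \psi_v(U)=\left(\frac{|U|^{2+9\varepsilon}}{d_U(v)}\right)^{p}.$$

We set $\psi_v(U)=\infty$ if $d_U(v)=0$. The large power $p$ makes $\Psi$ sensitive to the smallest degree. The extra $9\varepsilon$ in the exponent pays for the small losses in each step.

Let $C$ be a sequence of vertices, and let $U$ be the set of vertices not in $C$. Call $C$ **admissible** if it is empty, or if all of the following hold:

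- $C$, read cyclically, is a tight cycle;
- both ends of $C$ are $2t$-open in $U$;
- $\Psi(U)\le\Psi(V)$.

Take a longest admissible $C$ and put $m=|U|$. If $m<\eta n$, we are done. We suppose that $m\ge\eta n$ and construct a longer admissible sequence.

**Step 1: $U$ is dense.** Let $\rho=\frac59+\eta-\varepsilon\le1$. Every $v\in V$ has $d_V(v)\ge(\frac59+\eta)n(n-1)\ge\rho n^2$. Hence, for every $v\in V$,

$$\psi_v(U)\le\Psi(U)\le\Psi(V)\le n\,(n^{9\varepsilon}/\rho)^p .$$

Taking $p$-th roots and using $m/n\ge\eta\ge e^{-1/\eta}$, we obtain

$$\frac{d_U(v)}{m^2}\ \ge\ \rho\,n^{-1/p}\Big(\frac mn\Big)^{9\varepsilon}\ \ge\ \rho\,e^{-\varepsilon-9\varepsilon/\eta}\ \ge\ \rho-\varepsilon-\frac{9\varepsilon}\eta\ \ge\ \frac59+2\varepsilon .$$

By (1) and (3), every $W\subseteq U$ with $|U\setminus W|\le t$ is therefore $\varepsilon$-dense. It also satisfies $12|W|/(\varepsilon t)<\ell\le\sqrt{|W|}$. So Lemma 2 applies in every such $W$.

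**Step 2: inserting a light path.** For $v\in V$ and $x\in U$, put

$$w_v(x)=\frac{d_U(v,x)}{d_U(v)},\qquad w(x)=\sum_{v\in V}\frac{\psi_v(U)}{\Psi(U)}\,w_v(x).$$

Each $w_v$ is a weighting of $U$, and its values are at most $2/m$ by Step 1. The same holds for $w$, which is a convex combination of the $w_v$.

Put $\tau=6k/m$, and apply Lemma 3 to $w$ with $2k$ in place of $k$. By (3), this gives a tight path $Q=Q_1Q_2$ in $U$ with $w(Q)\le(1+\varepsilon)\tau$, where $Q_1$ and $Q_2$ each have $3k$ vertices and all their ends are $3t$-open in $U$.

If $C$ is nonempty, apply Lemma 2 twice, each time in the set of vertices of $U$ not yet used. First join the last pair of $C$ to the first pair of $Q$ by a sequence $P$. Then join the last pair of $Q$ to the first pair of $C$ by a sequence $P'$. This gives the tight cycle $CPQ_1Q_2P'$, which we list as

$$C'=Q_2\,P'\,C\,P\,Q_1 .$$

If $C$ is empty, apply Lemma 2 once to join the last pair of $Q$ to its first pair, and put $C'=Q_2PQ_1$.

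The connections use at most $2\ell+2\le6\varepsilon k\le k$ vertices. So at most $7k\le t$ vertices of $U$ are ever used. By (2), the pairs being joined remain $t$-open, and so these applications of Lemma 2 are valid.

Let $T$ be the set of vertices of $U$ that lie in $C'$. Then $6k\le|T|\le7k\le t$, and

$$w(T)\le(1+\varepsilon)\tau+6\varepsilon k\cdot\frac2m=(1+3\varepsilon)\tau . \tag{4}$$

The ends of $C'$ are an end of $Q_2$ and an end of $Q_1$. By (2), they are $2t$-open in $U\setminus T$.

**Step 3: the potential does not increase.** By (1),

$$d_{U\setminus T}(v)\ge d_U(v)\big(1-2w_v(T)\big).$$

By (3), $2p\,w_v(T)\le28pk/m\le\varepsilon/2$. Bernoulli's inequality therefore gives

$$\big(1-2w_v(T)\big)^{-p}\le\frac1{1-2p\,w_v(T)}\le1+2(1+\varepsilon)p\,w_v(T).$$

Using $|U\setminus T|\le(1-\tau)m$, then the definition of $w$, and then (4), we conclude that

$$\begin{aligned}
\Psi(U\setminus T)&\le(1-\tau)^{(2+9\varepsilon)p}\sum_{v\in V}\psi_v(U)\big(1+2(1+\varepsilon)p\,w_v(T)\big)\\
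&=\Psi(U)\,(1-\tau)^{(2+9\varepsilon)p}\,\big(1+2(1+\varepsilon)p\,w(T)\big)\\
&\le\Psi(U)\exp\Big(p\tau\big[\,2(1+\varepsilon)(1+3\varepsilon)-(2+9\varepsilon)\,\big]\Big).
\end{aligned}$$

The expression in square brackets equals $6\varepsilon^2-\varepsilon<0$. Hence $\Psi(U\setminus T)\le\Psi(U)\le\Psi(V)$.

So $C'$ is admissible and longer than $C$. This contradiction proves the Theorem. ∎
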